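\documentclass[prl,amsmath,amssymb,nofootinbib,twocolumn]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{First-order onset of the inhomogeneous phase in one-dimensional mass- and spin-imbalanced Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the transition between the homogeneous and the inhomogeneous superfluid in the mean-field theory of a one-dimensional Fermi gas with mass and spin imbalance. No ansatz is made for the pair field. At weak coupling the transition is of first order for every mass ratio and every temperature strictly between zero and the critical point where both phases meet the normal gas. The continuous transition known from the Gross-Neveu model is recovered only as the coupling vanishes. The cause is a long-range attraction between the nodes of the pair field, which we compute in closed form. Although this attraction is exponentially small in the inverse coupling, the relative jump of the polarization is linear in the coupling. At arbitrary coupling, we show that a continuous entry of nodes requires fine tuning.
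\end{abstract}

\maketitle

{\it Introduction -} Experiments with ultracold atoms can separate the Fermi surfaces of two pairing species in a controlled way, by polarizing the gas or by mixing atoms of different mass. A large enough mismatch is expected to replace the homogeneous BCS state by a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state, whose pair field oscillates in space~\cite{FFLO}. Conditions are especially favorable in arrays of one-dimensional tubes, where polarized gases have been realized~\cite{Liao}. The order of this transition decides whether a weakly polarized gas separates into two phases.

In one dimension the transition is generally taken to be continuous. If the dispersion is linearized about the Fermi points, the mean-field problem becomes that of the Gross-Neveu (GN) model and can be solved exactly~\cite{Machida,Thies}. The nodes of the pair field are then kinks that repel each other, and they enter one by one once their energy turns negative. This picture underlies the phenomenology of the transition~\cite{Radzihovsky}. It agrees with Bogoliubov-de Gennes calculations for equal masses at zero temperature, which traced the jump found with a plane-wave ansatz to the ansatz itself~\cite{Liu}.

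Roscher, Braun and Drut~\cite{RBD} computed the finite-temperature phase diagram with parabolic dispersions and unequal masses. They found a first-order transition from the BCS to the FFLO phase. However, they used a truncated action and at most five harmonics, and they left the true order open. Later studies of this gas have concentrated on its ground state~\cite{Later}. A recent theorem on first-order transitions in spin-imbalanced BCS theory concerns the normal state and translation-invariant pairing~\cite{Lemm}. To our knowledge, the question has remained unanswered.

Here we answer it at weak coupling. We show that the repulsion of GN kinks rests on an exact cancellation: the homogeneous state has a slowly decaying, attractive mode that these kinks do not excite. Mass imbalance and band curvature both remove the cancellation. It is well known that attracting domain walls enter discontinuously~\cite{Walls}. Non-monotonic soliton forces have also been found in Ginzburg-Landau models of imbalanced superfluids~\cite{Barkman} and in Rashba superconductors~\cite{Rashba}. Our contribution is to derive the attraction from the microscopic action, and to fix its sign along the whole phase boundary.

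As in Ref.~\cite{RBD}, we work in mean-field theory without Hartree terms, having weakly coupled tubes in mind. Our derivation is a systematic asymptotic expansion. The inequalities that decide the order are proved exactly, while remainders are estimated by power counting.

{\it Formalism -} In the conventions of Ref.~\cite{RBD}, the two species have dispersions $\xi_{\uparrow,\downarrow}=(1\pm\bar m)p^2-\mu\mp h$, with $|\bar m|<1$ and $\mu>0$. For a contact attraction of strength $g$, the thermodynamic potential is
\begin{equation}
\Omega=\int\! dx\,\frac{|\Delta|^2}{g}-T\sum_n\Tr\ln
\begin{pmatrix} i\omega_n-\xi_\uparrow&-\Delta\\-\Delta^*&i\omega_n+\xi_\downarrow\end{pmatrix}.
\label{eq:Omega}
\end{equation}
Let $\Delta_0$ be the homogeneous gap at the given $T$ and $h$, and let $w=\sqrt{1-\bar m^2}$. We define
\begin{align}
\varphi&=\frac{\Delta}{\Delta_0}, & t&=\frac{T}{w\Delta_0}, & b&=\frac{h-\bar m\mu}{w\Delta_0},\nonumber\\
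\epsilon&=\frac{\Delta_0}{w\mu}, & \eta&=\bar m\epsilon, & \lambda&=\frac{g}{2\pi\sqrt\mu}.
\end{align}
Lengths are measured in units of $\ell=2w\sqrt\mu/\Delta_0$, and $\F=\pi\Omega/(w\Delta_0)$. Brackets $\langle\cdots\rangle$ denote $\pi t$ times the sum over $z=b+i\pi t(2n+1)$, and $\kappa=\sqrt{1-z^2}$ with ${\rm Re}\,\kappa>0$.

Multiplying the matrix in Eq.~\eqref{eq:Omega} on both sides by ${\rm diag}[(1+\bar m)^{-1/2},(1-\bar m)^{-1/2}]$ gives, exactly up to a constant,
\begin{equation}
\F=\int\! dx\,\frac{|\varphi|^2}{\lambda}-\Big\langle\Tr\ln\Big[z-\Big(\frac{\epsilon p^2}{4}-\frac{v^2}{\epsilon}\Big)\sigma_3-\hat\varphi\Big]\Big\rangle .
\label{eq:F}
\end{equation}
Here $v^2=1-\eta z$, and $\hat\varphi$ is the off-diagonal matrix with entries $\varphi$ and $\varphi^*$. Mass imbalance thus enters only through a frequency-dependent velocity. At fixed $b$ and $t$, the homogeneous gap equation gives $\Lambda\equiv\ln(1/\epsilon)=1/\lambda+O(1)$, so weak coupling means $\epsilon\ll1$.

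To expand in $\epsilon$, we shift $p$ by the Fermi momenta $\pm2v/\epsilon$. The coefficient of $\sigma_3$ becomes $\pm vp+\epsilon p^2/4$. The imaginary part of the shift has modulus $|\bar m\,{\rm Im}\,z|$ to leading order. This is below the decay rate ${\rm Re}\,\kappa\geq|{\rm Im}\,z|$ of the propagator, so the shift cancels in closed loops. Scattering between the two Fermi points needs Fourier components of $\varphi$ at momenta of order $1/\epsilon$, and for a smooth kink these are smaller than any power of $\epsilon$. Conjugation with $\sigma_1$ followed by transposition reverses only the sign of $\epsilon p^2/4$, so this term first contributes at second order. Frequencies $|z|\gtrsim1/\epsilon$ renormalize $\lambda$ and otherwise contribute at order $\epsilon^2$.

Up to $O(\epsilon^2\Lambda)$ we are therefore left with two Dirac operators of velocity $\pm v$. For real $\varphi$ their diagonal Green's functions obey the Eilenberger equations~\cite{Eilenberger}, which we write as
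\begin{gather}
-\tfrac14v^2F''-z^2F=\varphi P,\qquad P'=-\varphi F',\label{eq:Eil}\\
\delta\F/\delta\varphi=2\big(\varphi/\lambda-\langle F/v\rangle\big).\nonumber
\end{gather}
Where $\varphi=\pm1$, one has $F=\varphi/\kappa$ and $P=-z^2/\kappa$. The GN model is the case $v=1$.

Two functions will carry all dependence on $b$ and $t$:
\begin{equation}
L(s)=\Big\langle\frac{1}{\kappa(s-z^2)}\Big\rangle,\qquad
M(s)=\Big\langle\frac{z}{\kappa(s-z^2)}\Big\rangle .
\end{equation}
We insert $1/\kappa=(2/\pi)\int_0^\infty dk/(s'-z^2)$ with $s'=1+k^2$, and perform the sums. This gives
\begin{align}
L(s)&=\int_0^\infty\! dk\,\frac{\tau(s)-\tau(s')}{s'-s},\label{eq:L}\\
M(s)&=\int_0^\infty\! dk\,\frac{\sigma(s')-\sigma(s)}{s'-s},\label{eq:M}
\end{align}
where, with $E=\sqrt s$ and $C=\cosh(b/t)$,
\[
\tau=\frac{\sinh(E/t)}{E\,[\cosh(E/t)+C]},\qquad
\sigma=\frac{\sinh(b/t)}{\cosh(E/t)+C}.
\]

We also need the interaction of two distant kinks. We obtain it from their tails, following Manton~\cite{Manton}. This step holds at any coupling. In the homogeneous state the propagator of Eq.~\eqref{eq:F} is a sum of two waves $e^{ik_i|x|}$ with ${\rm Im}\,k_i>0$. The quadratic form for a real deviation $u=\varphi-1$ of wave number $q$ therefore has the meromorphic kernel
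\begin{equation}
\Pi(s)=\frac1\lambda-\sum_\alpha\frac{c_\alpha}{q^2+\nu_\alpha^2},\qquad s=1+\frac{q^2}{4},
\end{equation}
where $\alpha=(n,i,j)$ and $\nu_\alpha=-i(k_i+k_j)$.

Between two kinks $u$ is small, and the kinks affect this region only through the waves that they reflect. These add terms $e^{\pm\nu_\alpha x}$ to the gap equation. The region is thus described by the local density
\[
\mathcal L=\frac{u^2}{\lambda}-\sum_\alpha c_\alpha\big(2uX_\alpha-X_\alpha'^2-\nu_\alpha^2X_\alpha^2\big),
\]
and the kinks fix the boundary conditions for the auxiliary fields $X_\alpha$. Its modes are $u\propto e^{\mp2yx}$ and $X_\alpha=u/(\nu_\alpha^2-4y^2)$, where $\Pi(1-y^2)=0$ and ${\rm Re}\,y>0$.

Let an isolated kink have the tail $u=\sum_jA_je^{-2y_jx}$, and place its mirror image at distance $d$. Then $u=\sum_jA_j(e^{-2y_jx}+e^{-2y_j(d-x)})$ between them. The derivative of the energy with respect to $d$ is the first integral $\mathcal L-\sum_\alpha X_\alpha'\,\partial\mathcal L/\partial X_\alpha'$. Cross terms between different modes drop out of it, because they depend on $x$. Each mode contributes $4y^2A^2\Pi'e^{-2yd}$, so the interaction energy is
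\begin{equation}
V(d)=-2\sum_jy_jA_j^2\,\Pi'(1-y_j^2)\,e^{-2y_jd}.
\label{eq:V}
\end{equation}
The neglected terms are cubic in the field at the midpoint, or describe the response of a core to the tail of its neighbor. Both are exponentially small in $d$ relative to the largest term of Eq.~\eqref{eq:V}.

{\it Results -} Our main result is the following. Fix $\bar m$ and a point with $t>0$ on the BCS boundary of the GN model, on either side of the line $h=\bar m\mu$. {\it For sufficiently small $\lambda$, the BCS phase ends near this point in a first-order transition to a lattice of real kinks.} The kink spacing $\ell d_*$ and the jump of the polarization obey
\begin{gather}
\frac{D}{1-y_0}\lesssim d_*\lesssim\frac{D}{1-y_*},\label{eq:main1}\\
|\delta(n_\uparrow-n_\downarrow)|\simeq\frac{|M(0)|\,\Delta_0}{\pi w\sqrt\mu\;d_*}\neq0,\label{eq:main2}
\end{gather}
up to relative corrections that vanish with $\lambda$. Here $D=1/\lambda$ for unequal masses and $D=2/\lambda$ for equal masses. The number $y_*$ is the only zero of $L(1-y^2)$ in $(0,1)$, and $y_0\leq y_*$ is the smallest positive real part among all its zeros.

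We begin with the GN limit, which identifies the competing states and tests Eq.~\eqref{eq:V}. We use the standard scattering method~\cite{DHN,FT}. Consider any complex field with $|\varphi|\to1$ at infinity. This includes arbitrarily long slabs of any other phase. The two Fermi points contribute the determinant $a(z)a(-z)$, where $a$ is the inverse transmission amplitude of the Dirac operator.

This product is analytic for ${\rm Re}\,\kappa>0$. It vanishes at $\kappa=\chi_j\equiv\sqrt{1-E_j^2}$, where $E_j$ are the bound-state energies. At $\kappa=\pm ik$ its modulus is $e^{\varrho(k)}$, where $\varrho\geq0$ vanishes only in the absence of reflection. Hence
\[
\ln[a(z)a(-z)]=\sum_j\ln\frac{\kappa-\chi_j}{\kappa+\chi_j}+\frac{2\kappa}{\pi}\int_0^\infty\!\frac{\varrho(k)\,dk}{k^2+\kappa^2}.
\]
At large $\kappa$ the left side tends to $\kappa^{-1}\int dx\,(|\varphi|^2-1)$, which fixes this integral. Using the gap equation $1/\lambda=\langle1/\kappa\rangle$, we find
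\begin{gather}
\F-\F_{\rm BCS}=\sum_je(\chi_j)+\frac2\pi\int_0^\infty\! dk\,k^2\varrho(k)L(1+k^2),\label{eq:trace}\\
e(\chi)=\Big\langle\ln\frac{\kappa+\chi}{\kappa-\chi}-\frac{2\chi}{\kappa}\Big\rangle=2\int_0^\chi\! dy\,y^2L(1-y^2).\nonumber
\end{gather}
The kink $\theta=\tanh x$ is reflectionless and has one bound state, with $\chi=1$. The GN boundary is the line on which its energy vanishes~\cite{Thies},
\begin{equation}
e(1)=2\int_0^1dy\,y^2L(1-y^2)=0 .
\label{eq:line}
\end{equation}
It runs from $|b|=2/\pi$ at $T=0$ to the critical point $T_{\rm cp}$ where the normal phase is reached. On it $b\neq0$, because for $b=0$ the function $\tau$ is decreasing and $L>0$.

The argument rests on two sign properties, valid at every point of this line with $t>0$:

(i) $M(s)\neq0$ for all $s\geq0$.

(ii) On $s\geq0$, $L$ has exactly one zero $s_*=1-y_*^2$. It lies in $(0,1)$, and $L'(s_*)>0$.

Property (i) follows from Eq.~\eqref{eq:M}, since $\sigma$ is strictly monotonic for $b\neq0$. To prove (ii), let $\rho=1/\tau$ and write $\rho[s,s']=(\rho(s')-\rho(s))/(s'-s)$. Then Eq.~\eqref{eq:L} reads
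\begin{equation}
\frac{L(s)}{\tau(s)}=\int_0^\infty dk\,\tau(s')\,\rho[s,s'].
\label{eq:chord}
\end{equation}
With $X=E/t$ we have $\rho=t\,(X\coth X+CG)$, where $G=X/\sinh X$. The product formula for $\sinh X$ shows that $G$ is decreasing and convex in $s$. Moreover,
\[
\frac{d\rho}{ds}=t\,\Big|\frac{dG}{ds}\Big|\,(r-C),\qquad
r=\frac{\sinh X\cosh X-X}{X\cosh X-\sinh X}.
\]
The Taylor coefficients of $X^{2j+1}$ in the numerator and denominator of $r$ are positive and have the increasing ratio $4^j/(2j)$. Thus $r$ increases, and it is unbounded. It follows that $\rho$ is decreasing and strictly convex up to some $s_m\geq0$, and increasing beyond it.

For $s<s_m$, the tangent to $\rho$ at $s$ therefore lies below the entire graph. This is the statement $\partial_s\rho[s,s']>0$, so $L/\tau$ has a positive derivative on $[0,s_m)$. Equation~\eqref{eq:line} forces a zero of $L$ in $(0,1)$. If $s_m\leq1$, all chords in Eq.~\eqref{eq:chord} have positive slope for $s\geq s_m$, and (ii) follows.

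If $s_m>1$, the zero lies below $s_m$, so $L(s_m)>0$. It then suffices to show that
\[
s\,\rho[s,s']\geq s_m\,\rho[s_m,s']\qquad\text{for }s>s_m .
\]
For $s'<s_m$ this follows from $\rho(s)\geq\rho(s_m)$, $\rho[s_m,s']<0$ and $s(s_m-s')\leq s_m(s-s')$. For $s'\geq s_m$, write $\rho[s,s']=\int_0^1d\zeta\,\rho'(\bar s)$ with $\bar s=\zeta s+(1-\zeta)s'$. The ratio $s/\bar s$ increases with $s$. So does
\[
\bar s\rho'(\bar s)=\tfrac12\,t\,X\,\frac{d(X\coth X)}{dX}\,\Big(1-\frac Cr\Big),
\]
a product of nonnegative increasing factors. This completes the proof of (ii).

By (ii), $e(\chi)$ rises to a maximum at $\chi=y_*$ and returns to zero at $\chi=1$, while the integrand in Eq.~\eqref{eq:trace} is nonnegative. On the GN boundary the BCS state is thus a global minimum, and its only competitors are widely separated real kinks. Giving a kink a bound-state energy $E_j\neq0$, by twisting it into the complex plane, costs $|L(0)|E_j^2$. The phase stiffness is proportional to $L(1)>0$.

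Apart from a global phase, the kink positions are therefore the only degrees of freedom that a small perturbation can change appreciably. Since $\F[\varphi^*]=\F[\varphi]$ holds exactly, a real field exerts no force in the stable imaginary directions. The optimal configuration remains real at small $\epsilon$.

Linearizing Eq.~\eqref{eq:Eil} at $v=1$ gives the known kernel $\Pi=sL(s)$~\cite{Koenigstein}. Its modes are $y=1$ and the zeros of $L$. The tail $\theta\simeq1-2e^{-2x}$ contains only the first, and Eq.~\eqref{eq:V} yields the repulsion $8|L(0)|e^{-2d}$. This agrees with the exact kink-antikink solution~\cite{DHN}, which has $\chi\simeq\tanh d$ and energy $2e(\chi)$. The mode $y_*$ decays more slowly and has $\Pi'>0$, so it is attractive. The GN transition is continuous only because its amplitude is exactly zero.

We now compute this amplitude at finite coupling, starting with $\bar m\neq0$. In Eq.~\eqref{eq:Eil} we set
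\[
F=\frac{\varphi}{\kappa}+U,\qquad P=\frac{1-\varphi^2-2z^2}{2\kappa}-\int_{-\infty}^x\! dx'\,\varphi\,U' .
\]
After subtracting the homogeneous gap equation, stationarity becomes $\langle U/v\rangle=0$. Let $\varphi=\theta+\psi$, with $\psi$ odd. Both $\psi$ and $U$ are of order $\eta$, and to this order
\begin{equation}
(\mathcal R-z^2)U=\frac{\psi''+(2-6\theta^2)\psi-\eta z\,\theta''}{4\kappa},
\label{eq:U}
\end{equation}
where $\mathcal RU=-U''/4+\theta\int_{-\infty}^xdx'\,\theta U'$.

This equation can be solved with the operator $B=\theta-\partial_x/2$, which maps plane waves to the squared eigenfunctions of the kink. For any decaying $c(x)$, differentiation shows that $\int_{-\infty}^x\theta\,(Bc)'=[(1+\theta^2)c-\theta c']/2$. Consequently
\[
\mathcal RB=B\hat s,\qquad \hat s=1-\partial_x^2/4 .
\]
With $f=\psi'+2\theta\psi$ we also have $\psi''+(2-6\theta^2)\psi=-2Bf$, and $\theta''=-B\sech^2x$. The solution of Eq.~\eqref{eq:U} is therefore
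\[
U=\frac{1}{4\kappa}\,B\,(\hat s-z^2)^{-1}\big(\eta z\sech^2x-2f\big).
\]
As $B$ annihilates no decaying function, $\langle U\rangle=0$ reduces to
\begin{equation}
L(\hat s)\,f=\tfrac12J(\hat s)\sech^2x,\qquad J=\eta M .
\label{eq:f}
\end{equation}

For equal masses this source vanishes, and we must go to order $\epsilon^2$. That order is dominated, by a factor $\Lambda$, by the frequencies $1\ll|z|\ll1/\epsilon$, where the action is local. In the original units, put $Z=h+i\omega_n$, $\alpha_\pm=\sqrt{-\mu\pm Z}$ and $S=\alpha_++\alpha_-$. Besides a $\Delta^2$ term, the loops with two and four vertices give the density
\[
T\sum_n\left[\frac{\Delta'^2}{2\alpha_+\alpha_-S^3}+\frac{(S^2+\alpha_+\alpha_-)\,\Delta^4}{8(\alpha_+\alpha_-S)^3}\right].
\]
Higher operators carry no logarithm. Using $\alpha_+\alpha_-=\mu+S^2/2$ and $S^2\simeq-Z^2/\mu$, this becomes
\[
\big\langle K(z)\,[\varphi'^2+(1-\epsilon^2z^2/2)\,\varphi^4]\big\rangle,\qquad K\simeq\frac{1}{4|z|^3},
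\]
in scaled units. The homogeneous gap equation fixes the $\varphi^2$ term, which replaces $\varphi^4$ by $(\varphi^2-1)^2$.

The kink is a stationary point of $\varphi'^2+(\varphi^2-1)^2$, so corrections to $K$ provide no source. What remains is $(\epsilon^2\Lambda/8)(\varphi^2-1)^2$. Its variation at $\theta$ is $-(\epsilon^2\Lambda/4)B\sech^2x$, and it is added to $-2\langle U\rangle=BL(\hat s)f$. We recover Eq.~\eqref{eq:f}, now with
\begin{equation}
J=\tfrac12\epsilon^2\Lambda\,[1+O(1/\Lambda)]\qquad(\bar m=0).
\end{equation}
In both cases $J(s_*)\neq0$, by (i) if $\bar m\neq0$, and $\ln(1/|J(s_*)|)\simeq D$.

Fourier transformation solves Eq.~\eqref{eq:f}:
\begin{equation}
f(x)=\int_{-\infty}^\infty dk\,\frac{J(1+k^2)}{L(1+k^2)}\,\frac{k\,e^{2ikx}}{\sinh\pi k}.
\end{equation}
By (ii) there is no pole on the real axis. The meromorphic function $L$ behaves as $\ln|k|/k^2$ at large $k$, so it has finitely many zeros $k=iy$ with $0<{\rm Re}\,y<1$. We collect their residues and use $f\simeq\psi'+2\psi$ at large $x$. Each zero contributes a tail of amplitude
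\begin{equation}
A=\frac{\pi J}{2(1-y)L'\sin\pi y},
\end{equation}
with $J$ and $L'$ evaluated at $s=1-y^2$. Equation~\eqref{eq:V} then gives the interaction of two kinks,
\begin{equation}
V=8|L(0)|e^{-2d}-\frac{\pi^2}{2}\sum_y\frac{y(1+y)\,J^2\,e^{-2yd}}{(1-y)\,L'\sin^2\pi y}.
\label{eq:Vfinal}
\end{equation}
The exponents receive corrections of order $\epsilon$, which are negligible at the distances $d\sim\Lambda$ that matter below. Modes near twice the Fermi momentum have amplitudes smaller than any power of $\epsilon$ and can be dropped.

By (ii) the sum contains exactly one real mode, $y_*$. Its term is strictly negative, and it overtakes the repulsion at $d\simeq D/(1-y_*)$.

The complex zeros give oscillating terms, and these cannot remove the attraction. Adding the values of the sum at $d$ and at $d+\pi/(2|{\rm Im}\,y|)$, with positive weights $1$ and $\exp(\pi\,{\rm Re}\,y/|{\rm Im}\,y|)$, cancels the pair $y,y^*$. Repeating this for every pair, counted with multiplicity, leaves only the real term. A sum of such terms with a nonpositive real term therefore cannot stay nonnegative over a certain fixed length unless it vanishes identically. Since there are finitely many coefficients, compactness shows that it reaches a negative value comparable to its largest term within that length.

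Hence $V$ takes such a negative value within a fixed distance of $D/(1-y_*)$, and all terms decay further out. For $d\lesssim D/(1-y_0)$ the repulsion dominates. So $V$ has a strictly negative minimum $V_*$, at a distance $d_*$ that satisfies Eq.~\eqref{eq:main1}.

The order of the transition now follows. Let $E_{\rm K}$ be the energy of an isolated kink, including the corrections in $\epsilon$. A row of $N$ kinks with spacings $d_i$ has
\begin{align}
\F-\F_{\rm BCS}&=NE_{\rm K}+\sum_{i=1}^{N-1}V(d_i)\nonumber\\
&\geq N(E_{\rm K}+V_*)+|V_*| .
\end{align}
Terms involving three kinks are smaller than $|V_*|$ by a power of $\epsilon$. The BCS state is the minimum for $E_{\rm K}>|V_*|$, and an infinite lattice is lower for $E_{\rm K}<|V_*|$. At equality, the lattice of spacing $d_*$ coexists with the BCS state, while every finite cluster still costs at least $|V_*|$. The kink density therefore jumps from zero to $1/(\ell d_*)$.

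Each kink carries the polarization
\[
\frac1\pi\,\frac{\partial}{\partial b}\Big\langle\ln\frac{\kappa-1}{\kappa+1}\Big\rangle=-\frac2\pi M(0),
\]
which is nonzero by (i). Thus $E_{\rm K}$ crosses $|V_*|$ with nonzero slope as $h$ is varied, and we obtain Eq.~\eqref{eq:main2}.

The result becomes fully explicit at low temperature, where we let $t\to0$ after $\lambda\to0$. With $E'=\sqrt{s'}$, Eq.~\eqref{eq:L} tends to
\[
\frac1E\int_0^\infty\!\frac{dk}{E'(E+E')}\quad\text{or}\quad-\int_0^\infty\!\frac{dk}{E'(E'^2-E^2)}
\]
for ${\rm Re}\,E>|b|$ or ${\rm Re}\,E<|b|$, respectively. Neither expression vanishes, and for real $E$ they have opposite signs. The zeros of $L$ thus collect on the line ${\rm Re}\,E=|b|=2/\pi$, where ${\rm Re}\,y$ is smallest at real $E$. Both $y_0$ and $y_*$ tend to $\sqrt{1-4/\pi^2}\approx0.771$, and $|M(0)|\to\pi/2$.

The normal gas at the same field has the polarization $|b|\Delta_0/(\pi w\sqrt\mu)$. Relative to it, the jump is
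\begin{equation}
\frac{\pi^2}{4D}\bigg(1-\sqrt{1-\frac{4}{\pi^2}}\bigg)\approx
\begin{cases}0.56\,\lambda,&\bar m\neq0,\\ 0.28\,\lambda,&\bar m=0.\end{cases}
\end{equation}
It is linear in the coupling because $d_*$ depends only logarithmically on the strength of the attraction. The energy gain, in contrast, is $|V_*|\sim|J|^{2/(1-y_*)}\approx|J|^{8.7}$. The phase boundary moves by only this much, which makes the effect hard to resolve numerically. Near $T_{\rm cp}$, $L$ is linear for $s$ of order one, and Eq.~\eqref{eq:line} gives the similar value $y_*=\sqrt{3/5}\approx0.775$.

Part of this mechanism extends to any coupling, provided that $T>0$, $b\neq0$ and the BCS state is locally stable. The poles of $\Pi$ then generically avoid the real $y$ axis. Indeed, $k_i^2$ cannot be real, because the Hamiltonian is Hermitian for real $p^2$ while $z$ is not real. The remaining poles obey $\epsilon^2\nu^4/16+v^2\nu^2=4\kappa^2$, which imposes two real conditions on a real $\nu$.

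The function $\Pi(1-y^2)$ is therefore continuous for real $y$ and positive at $y=0$. Its first zero, if it exists and is simple, has $\Pi'>0$. By Eq.~\eqref{eq:V}, the slowest mode is either attractive or oscillating, and in both cases $V$ is negative at arbitrarily large distances. Kinks can enter one by one only if their amplitude in this mode vanishes exactly. This is an extra condition that must hold all along the phase boundary. The GN model meets it through its integrability.

{\it Summary -} We have shown that the mean-field transition from the BCS to the FFLO phase in one dimension is of first order at weak coupling, for every mass ratio and every $0<T<T_{\rm cp}$. In this regime our result settles the question left open in Ref.~\cite{RBD}, and it shows that the continuous transition of the GN model does not survive at finite coupling. We obtained the kink interaction in closed form and found a relative polarization jump linear in the coupling, whose low-temperature coefficient is twice as large for unequal as for equal masses.

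The expansion is taken at fixed $\bar m$, $b$ and $t$. It does not cover $T=0$ itself, or a neighborhood of $T_{\rm cp}$ that shrinks with the coupling, and so it does not conflict with Ref.~\cite{Liu}. At the coupling $\lambda=1/2$ used in Ref.~\cite{RBD}, we have shown only that a continuous entry of kinks would need an accidental cancellation. Computing the tail of a single kink there, and inserting it into Eq.~\eqref{eq:V}, would test for this cancellation.

\end{document}
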